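\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\done}[1]{\nopagebreak\hfill{\tiny\fbox{\ref{#1}}}\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Exotic projective structures and the failure of density in their Bers slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the analogue of the Bers density conjecture for exotic Bers slices is false on every closed surface of genus at least two. On the punctured torus we find a projective structure with discrete, faithful holonomy that is not a limit of quasi-fuchsian projective structures on the same Riemann surface.
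\end{abstract}

\section{Introduction}

This paper concerns the closures of exotic Bers slices. Let $S$ be a closed oriented surface of genus $g>1$. Let $P(S)$ be the space of projective structures on $S$, and let $P(X)$ be its fiber over a point $X$ of the Teichm\"uller space $T(S)$. The structures with quasi-fuchsian holonomy form an open set $Q\subset P(S)$. By work of Goldman \cite{Go}, its components $Q_\gamma$ are indexed by the integrally weighted multicurves $\gamma$ on $S$. The component $Q_\emptyset$ consists of quotients of quasidisks. The others are called {\em exotic}:
\begin{itemize}
\item Their developing maps cover the whole Riemann sphere.
\item Each is carried homeomorphically onto quasi-fuchsian space by the holonomy map.
\item Their closures meet the closure of $Q_\emptyset$ (McMullen \cite{Mc}, Ito \cite{It}).
\end{itemize}

Put $B_X^\gamma=Q_\gamma\cap P(X)$. Then $B_X^\emptyset$ is the Bers slice, and the other $B_X^\gamma$ are the {\em exotic Bers slices}. One can close up $Q_\gamma$ and then pass to the fiber, or do these things in the opposite order. The density problem asks whether the order matters.

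\begin{question}
\label{question}
\begin{enumerate}
\item Is $\overline{Q_\gamma}\cap P(X)=\overline{B_X^\gamma}$ for every $X$?
\item Is every structure in $P(X)$ with discrete, faithful holonomy a limit of structures in $Q\cap P(X)$?
\end{enumerate}
\end{question}

For $\gamma=\emptyset$ the answer to (1) is yes, by the density conjecture of Bers \cite{Be}. This was proved in successive cases by Abikoff \cite{Ab}, Minsky \cite{Mi2} and Bromberg \cite{Br2}, and in general it follows from the ending lamination theorem \cite{BCM}. If the Riemann surface is allowed to move, the answer to (2) is also yes, by the density theorem for surface groups \cite{BCM}. The companion statement about interiors holds in every fiber: the interior of the discreteness locus in $P(X)$ is $Q\cap P(X)$ (Shiga--Tanigawa \cite{ST}, Matsuzaki \cite{Mat}). For pictures of the exotic slices see \cite{KSWY,Du}. As far as we know, (1) has not been decided for any exotic component, and (2) has not been decided on any surface. We answer both in the negative.

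\medskip\noindent
{\bf Theorem \ref{main}} {\em Let $c$ be a non-separating simple closed curve on $S$ and let $k\ge1$. There are $X\in T(S)$ and $Z\in P(X)$ such that $Z$ lies in the closure of $Q_{kc}$ but not in the closure of $B_X^{kc}$. The set of such $X$ contains a compact set of topological dimension at least $6g-7$.}

\medskip\noindent
{\bf Theorem \ref{torus}} {\em There is a once-punctured torus $X$ carrying a projective structure $Z$ with discrete, faithful holonomy such that no structure near $Z$ in $P(X)$ has quasi-fuchsian holonomy.}

\medskip
The first theorem says that closures of exotic slices can jump as $X$ varies. The exceptional set cannot contain an open set, since both parts of the question have a positive answer for residually many $X$ (Proposition \ref{generic}).

We settle (2) only on the punctured torus. On a closed surface we do not rule out that the structure in Theorem \ref{main} is approached within $P(X)$ by some other component of $Q$. By \cite{BBCM}, this can happen only if its holonomy contains a parabolic.

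Here is the plan of the proof. We look for a compact window in $P(X)$ whose boundary avoids $\overline{Q_{kc}}$ for all $X$ in a ball. The window should meet $Q_{kc}$ for one $X$ and miss its closure for another. In between there is then a surface for which the window meets $\overline{Q_{kc}}$ but not $Q_{kc}$.

In our window the curve $c$ is very short and highly twisted. One complex direction in $P(X)$ changes the complex length of $c$. We close off the window in this direction using the shape of the Maskit slice. The two-parameter picture behind this step, and the observation that it has bounded components, come from Bromberg's proof that the space of punctured torus groups is not locally connected \cite{Br3}, which Magid \cite{Mag} extended to closed surfaces. The sequences that enter the window are the wrapping sequences of Anderson--Canary \cite{AC}, McMullen \cite{Mc} and Ito \cite{It}.

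The remaining $3g-4$ directions are controlled by the main idea of \cite{Br2}. A structure grafted along a short geodesic is the boundary of a hyperbolic cone-manifold, and decreasing the cone angle to $2\pi$ moves this boundary only slightly. Bromberg used the grafted end to replace a degenerate one, and applied the estimate at the opposite end. We apply it at the grafted end itself, and obtain:

\medskip\noindent
{\bf Proposition \ref{univalent}} {\em If $Z\in\overline{Q_{kc}}$ and the holonomy of $c$ is parabolic, then the developing map of $Z$ is injective.}

\medskip\noindent
Nehari's bound then supplies the rest of the boundary of the window.

\section{Preliminaries}

\subsection{Projective structures}
Projective structures are marked and compatible with the orientation of $S$. The Schwarzian derivative, taken relative to the Fuchsian structure, makes $\pi:P(S)\to T(S)$ a vector bundle. We write $\|Z\|$ for the supremum of the Schwarzian of $Z$, measured in the hyperbolic metric. This is a continuous norm.

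Call $Z$ {\em univalent} if its developing map is injective. The univalent structures form a closed set, and they satisfy Nehari's bound $\|Z\|\le3/2$. The holonomy map is a local homeomorphism \cite{He}, and it is injective on each $P(X)$. An algebraic limit of discrete, faithful representations of a surface group or a non-abelian free group is discrete and faithful \cite{Jo}. In particular every point of $\overline Q$ has discrete, faithful holonomy.

\subsection{Grafting}
Let $\Sigma\in Q_\emptyset$, and let $a$ be the holonomy of a simple closed curve $c$ on $\Sigma$. The developed image of $c$ descends to a simple closed curve on the torus $(\widehat\C-\operatorname{Fix}a)/\langle a\rangle$. Cutting the torus along it gives a projective annulus. To {\em graft} $\Sigma$ along $kc$, cut it along $c$ and insert $k$ copies of this annulus. The holonomy does not change. The structures obtained in this way form the component $Q_{kc}$ \cite{Go,It}. It is open in $P(S)$ and invariant under the Dehn twist about $c$.

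For the rest of the paper we fix $k\ge1$, a non-separating curve $c$, and a one-holed torus $T\subset S$ containing $c$. Write $\pi_1(T)=\langle a,b\rangle$, where $a$ is represented by $c$, the loop $b$ crosses $c$ once, and $a,b^{-1}ab\in\pi_1(S-c)$. We write $\tr^2_Z(a)$ for the squared trace of the holonomy of $a$ in $Z$.

\subsection{The Maskit slice}
For $\zeta\in\C$ and $s\in\C^*$ define
$$\rho_{\zeta,s}(a)=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
\rho_{\zeta,s}(b)=\begin{pmatrix}i\zeta&i/s\\ is&0\end{pmatrix}.$$
The traces of $a$, $b$, $ab$ and $[a,b]$ are $2$, $i\zeta$, $i(\zeta+2s)$ and $2-4s^2$. Every irreducible representation of $\pi_1(T)$ in $PSL_2\C$ with $a$ parabolic is conjugate to some $\rho_{\zeta,s}$, and $(\zeta,s)$ is unique up to sign. Write $\tau_v(u)=u+v$. Replacing $\rho_{\zeta,s}(b)$ by $\tau_v\circ\rho_{\zeta,s}(b)$ replaces $(\zeta,s)$ by $(\zeta+sv,s)$.

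Let $\cD\subset\C\times\C^*$ be the closed set of parameters for which $\rho_{\zeta,s}$ is discrete and faithful, and put $\cM=\{\zeta:(\zeta,1)\in\cD\}$. Let $M^+\subset\cM$ be the set of $\zeta$ for which the domain of discontinuity has an invariant component whose quotient is a punctured torus, marked by $a$ and $b$ with the orientation of $T$. Define $M^-$ using the opposite orientation. We denote the quotient projective structure by $\Sigma_\zeta$ and its Riemann surface by $X_\zeta$. After replacing $a$ by $a^{-1}$ if necessary, $M^+$ lies in the upper half plane and $M^-$ is its complex conjugate.

\begin{theorem}[see Keen--Series \cite{KS}, Minsky \cite{Mi1}]
\label{maskit}
The map $\zeta\mapsto X_\zeta$ is a homeomorphism from $M^+$ to the Teichm\"uller space of the punctured torus, and $\cM=\overline{M^+}\cup\overline{M^-}$. Moreover:
\begin{enumerate}
\item $|\im\zeta|\ge1$ for every $\zeta\in\cM$.
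\item If $\zeta\in\cM$ and $\re\zeta$ is an even integer, then $|\im\zeta|\ge2$.
\item $\zeta\in M^+$ if $\im\zeta>2$, or if $\re\zeta$ is an odd integer and $\im\zeta>\sqrt3$.
\end{enumerate}
\end{theorem}

Item (2) holds because otherwise some $a^jb$ is elliptic. For $\zeta\in M^+$ the invariant component lies in the strip $0<\im u<\im\zeta$. The group $\langle a,b^{-1}ab\rangle$ preserves the lower edge of the strip, and $b$ carries the lower edge to the upper one. Thus the developed loop $b$ crosses the developed curve $c$ from below to above.

\subsection{Pinching a handle}
Take Fenchel--Nielsen coordinates for a pants decomposition containing $c$ and $\partial T$. The length and twist of $c$ on $X\in T(S)$ determine a punctured torus, and hence a point $\zeta(X)\in M^+$. We say that $X_j$ {\em converges on $T$} to $X_\zeta$ if the length of $\partial T$ on $X_j$ tends to zero and $\zeta(X_j)\to\zeta$. Equivalently, an exhaustion of $X_\zeta$ by compact sets admits marking-preserving embeddings in the $X_j$ with dilatations tending to $1$. Nothing is assumed about $S-T$.

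\subsection{Dehn filling}
For a positive integer $n$ put
$$f_n(w)=4\cos^2\frac{\pi}{n+w/2}.$$
This is the squared trace of an isometry with complex length $2\pi i/(n+w/2)$.

Let $Y^+$ and $Y^-$ be oppositely oriented conformal structures on $S$. The manifold $(S\times\R)-(c\times\{0\})$ has a geometrically finite hyperbolic structure $N$ with conformal boundary $Y^+\sqcup Y^-$ and one rank two cusp. Normalize the cusp group so that $a$ is $\tau_2$ and a meridian is $\tau_w$.

\begin{theorem}[\cite{KT,BO,Br3,Mag}]
\label{filling}
For all large $n$, the Dehn filling of $N$ along the slope $w+2n$ has a quasi-fuchsian structure with the same conformal boundary as $N$. Its holonomy $\rho_n$, marked by the top surface, converges to the holonomy of the top surface of $N$. Furthermore $\tr^2\rho_n(a)=f_n(w_n)$ with $w_n\to w$. The same holds with a punctured torus in place of $S$.
\end{theorem}

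The trace formula is Thurston's filling equation. The complex lengths of the meridian and of $a$ satisfy $L_{\rm mer}+nL_a=2\pi i$, and $L_{\rm mer}/L_a\to w/2$.

\section{Obstructions to discreteness}

We first show that when $\partial T$ is short, a univalent structure with $c$ parabolic looks like a Maskit group on $T$.

\begin{lemma}
\label{pinch}
Suppose $X_j$ converges on $T$ to $X_\zeta$. Let $Z_j\in P(X_j)$ be univalent, with $a$ parabolic. Then the holonomy of $Z_j$ on $\pi_1(T)$ is $\rho_{\zeta_j,s_j}$ with $(\zeta_j,s_j)\to(\zeta,1)$. The $Z_j$ converge to $\Sigma_\zeta$ on compact subsets of $X_\zeta$. The same holds for the opposite orientation, with $\zeta\in M^-$.
\end{lemma}

{\bf Proof.} Uniformize $X_j$ by the disk $\Delta$ so that the Fuchsian subgroups corresponding to $T$ converge to the group $G$ of $X_\zeta$. Normalize the developing maps $\Delta\to\widehat\C$ to have a fixed $2$-jet at the origin. By Nehari's bound, every subsequence has a further subsequence converging to a univalent map $F$. The holonomies on $\pi_1(T)$ then converge to a representation $\rho$ of $G$ for which $F$ is equivariant.

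The group $\rho(G)$ acts properly discontinuously on $F(\Delta)$, so $\rho$ is discrete and faithful, and $\rho(a)$ is parabolic. The commutator is parabolic too. Otherwise its quotient torus would contain an essential annulus of infinite modulus. Thus $\rho$ is conjugate to some $\rho_{\zeta',1}$.

The quotient $F(\Delta)/\rho(G)$ is the finite type surface $X_\zeta$, so $F(\Delta)$ is a full component of the domain of discontinuity. Hence $\zeta'\in M^+$ and $X_{\zeta'}=X_\zeta$. By Theorem \ref{maskit}, $\zeta'=\zeta$. The limit is therefore independent of the subsequence. \done{pinch}

When $c$ is short and highly twisted, a single group produces a whole arithmetic progression of Maskit parameters. In what follows $n$ runs through any sequence of integers tending to $+\infty$.

\begin{lemma}
\label{twist}
Let $\rho_n$ be representations of $\pi_1(T)$ converging to $\rho_{\zeta,s}$, with $\tr^2\rho_n(a)=f_n(w_n)$ and $w_n\to w$. For each $m\in\Z$, the representations
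$$a\mapsto\rho_n(a),\qquad b\mapsto\rho_n(a^{mn}b)$$
converge up to conjugacy to $\rho_{\zeta-msw,s}$. In particular, if the $\rho_n$ are discrete and faithful, then $(\zeta-msw,s)\in\cD$ for every $m$.
\end{lemma}

{\bf Proof.} Choose convergent lifts to $SL_2\C$. Put $\theta=\pi/(n+w_n/2)$ and $y_j=\tr\rho_n(a^jb)$. The Cayley--Hamilton theorem gives $y_{j+1}+y_{j-1}=2y_j\cos\theta$, so
$$y_j=y_0\cos j\theta+(y_1-y_0\cos\theta)\frac{\sin j\theta}{\sin\theta}.$$
For fixed $m$ and $r$ we have $(mn+r)\theta=m\pi+(r-mw_n/2)\theta$. Since $\theta\to0$, $y_0\to i\zeta$ and $y_1-y_0\cos\theta\to2is$, it follows that
$$(-1)^my_{mn+r}\longrightarrow i(\zeta-msw+2sr).$$
Taking $r=0$ and $r=1$ shows that, after a change of sign, the characters converge to that of $\rho_{\zeta-msw,s}$. This character is irreducible because $s\ne0$, so the representations converge up to conjugacy. The last assertion holds because $a$ and $a^{mn}b$ form a free basis of $\pi_1(T)$. \done{twist}

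For $t>0$ consider the rectangle
$$R_t=\Big\{w:\ 0\le\re w\le2,\quad \frac t{k+1}\le\im w\le\frac tk\Big\}.$$

\begin{lemma}
\label{rectangle}
Suppose that $t<4k+2$ and $w\in\partial R_t$, or that $t<2k+1$ and $w\in R_t$. Then at least one of $it-kw$ and $it-(k+1)w$ lies outside $\cM$.
\end{lemma}

{\bf Proof.} Write the imaginary parts of these two points as $y^+$ and $-y^-$. On $R_t$ both $y^+$ and $y^-$ are non-negative, and
$$(k+1)y^++ky^-=t.$$
If $t<2k+1$, then one of $y^\pm$ is less than $1$. On a horizontal side of $R_t$, one of $y^\pm$ is zero. In these two cases we apply Theorem \ref{maskit}(1). On a vertical side both points have even integer real part. If $t<4k+2$, then one of $y^\pm$ is less than $2$, and we apply Theorem \ref{maskit}(2). \done{rectangle}

The interior of the rectangle, by contrast, can contain admissible points. Set
$$(y^+,y^-)=\begin{cases}(9/5,\ 21/10)&\text{if $k$ is odd,}\\ (21/10,\ 9/5)&\text{if $k$ is even,}\end{cases}$$
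and define
$$\mu^+=-k+iy^+,\qquad \mu^-=-(k+1)-iy^-,\qquad w_*=\mu^+-\mu^-=1+\tfrac{39}{10}i.$$
By Theorem \ref{maskit}(3), $\mu^\pm\in M^\pm$. We have
\begin{equation}
\label{tstar}
\mu^++kw_*=it_*,\qquad\text{where }t_*=\tfrac{39}{10}k+y^+.
\end{equation}
The point $w_*$ is interior to $R_{t_*}$, and $t_*+\frac1{20}<4k+2$ for both parities of $k$.

Let $I=[\frac52,\,t_*+\frac1{20}]$, so that $iI\subset M^+$. Let
$$C=\{(t,w):t\in I,\ w\in\partial R_t\}\cup\{(t,w):\tfrac52\le t\le\tfrac{11}4,\ w\in R_t\}.$$
Lemma \ref{rectangle} applies to each point of this compact set. Since $\cD$ is closed, there is an $\epsilon>0$ with the following property:
\begin{quote}
$(*)$ If $(t,w)\in C$, $|\zeta-it|<\epsilon$ and $|s-1|<\epsilon$, then $(\zeta-msw,s)\notin\cD$ for $m=k$ or for $m=k+1$.
\end{quote}

Write $t(X)=\im\zeta(X)$. For $\delta>0$ define
$$U=\{X\in T(S):\ \ell_X(\partial T)<\delta,\ \ |\re\zeta(X)|<\delta,\ \ t(X)\in\operatorname{int}I\}.$$
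This is an open cell in $T(S)$.

\begin{prop}
\label{obstruction}
For $\delta$ small enough the following holds. Let $Z_n$ be projective structures with discrete, faithful holonomy, converging to a univalent structure $Z$ on a surface $X\in U$. If $\tr^2_{Z_n}(a)=f_n(w_n)$ with $w_n\to w$, then $(t(X),w)\notin C$.
\end{prop}

{\bf Proof.} By Lemma \ref{pinch} and the compactness of $iI$, we can choose $\delta$ so that the following holds. Every univalent structure on any $X\in U$ with $a$ parabolic restricts on $\pi_1(T)$ to some $\rho_{\zeta,s}$ with $|\zeta-it(X)|<\epsilon$ and $|s-1|<\epsilon$.

This applies to $Z$, since $f_n(w_n)\to4$. Lemma \ref{twist} gives $(\zeta-msw,s)\in\cD$ for all $m$. By $(*)$, $(t(X),w)\notin C$. \done{obstruction}

We fix such a $\delta$ from now on.

\section{Cone-manifolds}

A {\em quasi-fuchsian cone-manifold} is a hyperbolic cone-metric on $S\times(-1,1)$, singular along a closed geodesic, which extends to projective structures on $S\times\{\pm1\}$. We use the following result from the deformation theory initiated by Hodgson and Kerckhoff \cite{HK}. It is Theorems 1.2 and 1.3 of \cite{Br1}, in the form used in \cite{Br2}.

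\begin{theorem}[Bromberg]
\label{bromberg}
For each $\alpha\ge2\pi$ there is an $\ell_0>0$ with the following property. Consider a quasi-fuchsian cone-manifold of cone angle $\alpha$ whose singular geodesic has length $\ell\le\ell_0$ and tube radius greater than $\sinh^{-1}\sqrt2$. Then there is a smooth quasi-fuchsian manifold with the same conformal boundary. If $X$ is a component of this boundary, and $Z,Z'\in P(X)$ are the projective structures induced by the two manifolds, then
$$\|Z-Z'\|\le K\ell.$$
Here $K$ depends only on $\alpha$, an upper bound for $\|Z\|$, and a lower bound for the injectivity radius of $X$.
\end{theorem}

\begin{prop}
\label{univalent}
If $Z\in\overline{Q_{kc}}$ and the holonomy of $c$ is parabolic, then $Z$ is univalent.
\end{prop}

{\bf Proof.} Choose $Z_j\in Q_{kc}$ converging to $Z$. Then $Z_j$ is obtained by grafting the top boundary of a quasi-fuchsian manifold $M_j$, and the length $\ell_j$ of $c$ in $M_j$ tends to zero.

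We realize $Z_j$ as the boundary of a cone-manifold, following \cite{Br2}. For large $j$, Otal's theorem \cite{Ot} says that the geodesic representing $c$ is isotopic to a level curve. It is therefore joined to the top conformal boundary by an embedded annulus $A$. We may assume that $A$ meets the Margulis tube of $c$ in a single annulus made of radial segments.

The cover of $M_j$ corresponding to $\langle a\rangle$ is compactified by the torus $(\widehat\C-\operatorname{Fix}a)/\langle a\rangle$. It is then a solid torus, and $A$ lifts to an annulus joining its core to its boundary. Cut the solid torus along this lift, cut $M_j$ along $A$, and glue $k$ copies of the cut solid torus, one after another, into the slit in $M_j$.

The result is a quasi-fuchsian cone-manifold, with cone angle $2\pi(k+1)$ along a geodesic of length $\ell_j$. On the top boundary this operation is exactly grafting along $kc$, so that boundary is $Z_j$. The pieces of the Margulis tubes fit together into an embedded tube about the singular geodesic, with the same radius as before. This radius tends to infinity with $j$.

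Theorem \ref{bromberg} now gives univalent structures $Z_j'$ with $\pi(Z_j')=\pi(Z_j)$ and $\|Z_j-Z_j'\|\le K\ell_j$. The constant $K$ is independent of $j$ because the $Z_j$ converge. So $Z_j'\to Z$, and $Z$ is univalent. \done{univalent}

Next we produce points of $Q_{kc}$ with prescribed twisting. Let $\Sigma$ be a projective structure in which $a$ has holonomy $\tau_2$, and let $\im w>0$. Suppose that a smooth representative of $c$ develops to a curve $\tilde c\subset\C$ that embeds in the torus $\C/\langle2,w\rangle$. Let $\Sigma[w]$ be obtained by cutting $\Sigma$ along $c$ and inserting $k$ copies of this torus cut along the image of $\tilde c$.

The holonomy on $\pi_1(S-c)$ is unchanged. If the developed loop $b$ crosses $\tilde c$ from below to above, we can mark $\Sigma[w]$ so that the holonomy of $b$ is post-composed with $\tau_{kw}$.

\begin{lemma}
\label{graftlimit}
With $\Sigma$ and $w$ as above, suppose $\Sigma_n\in Q_\emptyset$ converge to $\Sigma$, with $\tr^2_{\Sigma_n}(a)=f_n(w_n)$ and $w_n\to w$. Then there are $Z_n\in Q_{kc}$ converging to $\Sigma[w]$ with $\tr^2_{Z_n}(a)=f_n(w_n)$.
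\end{lemma}

{\bf Proof.} Normalize the developing maps to converge, and let $a_n\to\tau_2$ be the holonomy of $a$. Write $a_n$ as the time-two map of a holomorphic vector field on $\widehat\C$ that converges to $\partial/\partial u$. Flowing the point $0$ for complex time defines a universal covering
$$E_n:\C\to\widehat\C-\operatorname{Fix}a_n.$$
It has period $2n+w_n$, it conjugates $\tau_2$ to $a_n$, and it converges to the identity on compact sets. Thus the quotient torus of $a_n$ is $\C/\langle2,w_n\rangle$, with projective charts $E_n$.

The developed images of $c$ lift under $E_n$ to $2$-periodic curves converging smoothly to $\tilde c$. The grafting annulus for $\Sigma_n$ is the strip between such a curve and its translate by $w_n$, taken modulo $\tau_2$. These annuli, their projective charts and their gluing maps all converge to those used to define $\Sigma[w]$.

Hence the graftings of $\Sigma_n$ along $kc$ converge to $\Sigma[w]$, for markings that agree with the usual ones outside the inserted annuli. Such a marking differs from the usual one by a power of the Dehn twist about $c$. This twist preserves both $Q_{kc}$ and the trace of $a$. \done{graftlimit}

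\begin{prop}
\label{existence}
There are a univalent structure $Z_*$ on a surface $X_*\in U$, an interior point $w$ of $R_{t(X_*)}$, and structures $Z_n\in Q_{kc}$, defined for all large $n$, such that $Z_n\to Z_*$ and $\tr^2_{Z_n}(a)=f_n(w_n)$ with $w_n\to w$.
\end{prop}

{\bf Proof.} Choose oppositely oriented surfaces $Y_j^\pm$ converging on $T$ to $X_{\mu^\pm}$. Let $N_j$ be the corresponding hyperbolic structure on $(S\times\R)-(c\times\{0\})$. Its two projective boundary components $\Sigma_j^\pm$ are univalent, and $a$ is parabolic in each.

The two holonomies agree on $\pi_1(S-c)$. Their values on $b$ differ by a meridian of the cusp. Normalizing $a=\tau_2$, we may write $b^-=\tau_{-v_j}\circ b^+$, where $\tau_{v_j}$ is a meridian. So if $\Sigma_j^+$ restricts on $\pi_1(T)$ to $\rho_{\zeta_j,s_j}$, then $\Sigma_j^-$ restricts to $\rho_{\zeta_j-s_jv_j,s_j}$. Applying Lemma \ref{pinch} on both sides gives
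$$\zeta_j\to\mu^+,\qquad s_j\to1,\qquad v_j\to\mu^+-\mu^-=w_*.$$

Fix a smooth representative of $c$ on $\Sigma_{\mu^+}$. It develops into a strip of height $y^+<\im w_*$, so it embeds in $\C/\langle2,w_*\rangle$. By Lemma \ref{pinch} we can choose representatives on the $\Sigma_j^+$ converging to it. Then $W_j=\Sigma_j^+[v_j]$ is defined for large $j$. Its parameters on $\pi_1(T)$ are $(\zeta_j+ks_jv_j,s_j)$, and by (\ref{tstar}) they converge to $(it_*,1)$.

For fixed $j$, apply Theorem \ref{filling} to $N_j$. The top boundaries of the filled manifolds are univalent structures on $Y_j^+$, and their holonomies converge to that of $\Sigma_j^+$. Since the univalent structures on $Y_j^+$ form a compact set and are determined by their holonomy, these boundaries converge to $\Sigma_j^+$. Lemma \ref{graftlimit} then gives structures $Z_n\in Q_{kc}$ converging to $W_j$, with $\tr^2_{Z_n}(a)=f_n(w_n)$ and $w_n\to v_j$. By Proposition \ref{univalent}, $W_j$ is univalent.

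It remains to locate the Riemann surface $\pi(W_j)$. As $j\to\infty$, the $W_j$ converge on compact subsets to the punctured torus $\Sigma_{\mu^+}[w_*]$. So $\pi(W_j)$ converges on $T$ to $X_{\zeta'}$ for some $\zeta'\in M^+$. By Lemma \ref{pinch} the parameters of $W_j$ converge to $(\zeta',1)$, and therefore $\zeta'=it_*$.

For large $j$ we conclude that $\pi(W_j)\in U$ and that $v_j$ is interior to $R_{t(\pi(W_j))}$. Take $Z_*=W_j$ and $w=v_j$ for one such $j$. \done{existence}

\section{The density problem}

\begin{theorem}
\label{main}
Let $c$ be a non-separating simple closed curve on $S$ and let $k\ge1$. There are $X\in T(S)$ and $Z\in P(X)$ such that $Z$ lies in the closure of $Q_{kc}$ but not in the closure of $B_X^{kc}$. The set of such $X$ contains a compact set of topological dimension at least $6g-7$.
\end{theorem}

{\bf Proof.} Choose a closed ball $J\subset U$ whose interior contains the surface $X_*$ of Proposition \ref{existence} and a surface $X_0$ with $t(X_0)<11/4$. For $X\in J$ and large $n$ define the closed and open windows
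\begin{align*}
F_n(X)&=\{Z\in P(X):\ \|Z\|\le2,\ \ \tr^2_Z(a)\in f_n(R_{t(X)})\},\\
O_n(X)&=\{Z\in P(X):\ \|Z\|<2,\ \ \tr^2_Z(a)\in f_n(\operatorname{int}R_{t(X)})\}.
\end{align*}
The union of the $F_n(X)$ over $X\in J$ is compact. The union of the $O_n(X)$ is open in $\pi^{-1}(J)$, since $f_n$ is an open map.

We claim that for all large $n$,
\begin{equation}
\label{walls}
\overline{Q_{kc}}\cap F_n(X)\subset O_n(X)\ \text{ for all }X\in J,\qquad\text{and}\qquad\overline{Q_{kc}}\cap F_n(X_0)=\emptyset.
\end{equation}
Suppose not. Then for infinitely many $n$ there are $X_n\in J$, $Z_n\in\overline{Q_{kc}}\cap F_n(X_n)$ and $w_n\in R_{t(X_n)}$ such that $\tr^2_{Z_n}(a)=f_n(w_n)$, and either $\|Z_n\|=2$ or $(t(X_n),w_n)\in C$. Pass to a subsequence with $Z_n\to Z\in P(X)$ and $w_n\to w$.

The limit $Z$ lies in $\overline{Q_{kc}}$ and has $\tr^2_Z(a)=4$, so $c$ is parabolic. By Proposition \ref{univalent}, $Z$ is univalent. Hence $\|Z\|\le3/2$, which excludes $\|Z_n\|=2$ for large $n$. It follows that $(t(X),w)\in C$. This contradicts Proposition \ref{obstruction} and proves (\ref{walls}).

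Now put
$$A_n=\{X\in J:F_n(X)\cap\overline{Q_{kc}}\ne\emptyset\},\qquad
A_n'=\{X\in J:O_n(X)\cap Q_{kc}\ne\emptyset\}.$$
Then $A_n'\subset A_n$. The set $A_n$ is compact, and $A_n'$ is open in $J$ because $\pi$ is an open map. For large $n$ we have $X_0\notin A_n$ by (\ref{walls}). Also $A_n'$ meets the interior of $J$, by Proposition \ref{existence} and the bound $\|Z_*\|\le3/2$. Fix such an $n$.

The complement in $J$ of the compact set $A_n-A_n'$ is the union of the disjoint relatively open sets $A_n'$ and $J-A_n$, and both of these meet the interior of $J$. So $A_n-A_n'$ disconnects an open ball of dimension $6g-6$. It is therefore non-empty, with topological dimension at least $6g-7$.

Finally let $X\in A_n-A_n'$, and choose $Z\in F_n(X)\cap\overline{Q_{kc}}$. By (\ref{walls}), $O_n(X)$ is a neighborhood of $Z$ in $P(X)$. It is disjoint from $B_X^{kc}$ because $X\notin A_n'$. \done{main}

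On a punctured torus the fiber has complex dimension one, and the rectangle alone closes off the window. The argument then applies to all components of $Q$ at once. Here $P(X)$ denotes the projective structures whose Schwarzian has at most a simple pole at the puncture. The holonomy map to the variety of characters with commutator trace $-2$ is again a local homeomorphism \cite{Lu}.

\begin{theorem}
\label{torus}
There is a once-punctured torus $X$ carrying a projective structure $Z$ with discrete, faithful holonomy such that no structure near $Z$ in $P(X)$ has quasi-fuchsian holonomy.
\end{theorem}

{\bf Proof.} Take $k=1$. Identify Teichm\"uller space with $M^+$, and let
$$J=\{\zeta:|\re\zeta|\le\epsilon/2,\ \im\zeta\in I\}.$$
The only type-preserving representations near $\rho_{\zeta,1}$ with $\tr^2a=4$ are the nearby $\rho_{\zeta',1}$. Since holonomy is a local homeomorphism and $J$ is compact, there is an $r>0$ with the following property. For $\zeta\in J$, the only $Z\in P(X_\zeta)$ with $\|Z-\Sigma_\zeta\|\le r$ and $\tr^2_Z(a)=4$ is $\Sigma_\zeta$.

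Define $F_n(X_\zeta)$ and $O_n(X_\zeta)$ as before, with $t=\im\zeta$, but replace the bound $2$ on $\|Z\|$ by the bound $r$ on $\|Z-\Sigma_\zeta\|$. Any convergent sequence $Z_n\in F_n(X_{\zeta_n})$ has limit $\Sigma_\zeta$, where $\zeta=\lim\zeta_n$. Lemma \ref{twist} and $(*)$ therefore give (\ref{walls}) with $\overline Q$ in place of $\overline{Q_{kc}}$, for $X_0=X_{5i/2}$.

To see that the open window meets $Q$, apply Theorem \ref{filling} with $Y^\pm=X_{\mu^\pm}$. The meridian is then $\tau_{w_*}$. We obtain quasi-fuchsian representations $\rho_n\to\rho_{\mu^+,1}$ with $\tr^2\rho_n(a)=f_n(w_n)$ and $w_n\to w_*$. By Lemma \ref{twist} with $m=-1$ and by (\ref{tstar}), after a change of marking they converge to $\rho_{it_*,1}$. They are thus the holonomies of structures $Z_n\in Q$ converging to $\Sigma_{it_*}$, and these lie in the open window for large $n$.

Define $A_n$ and $A_n'$ using $\overline Q$ and $Q$. As before, the connectedness of $J$ gives a surface $X\in A_n-A_n'$. The open set $O_n(X)$ contains a point $Z$ of $\overline Q$, whose holonomy is discrete and faithful, and it contains no point of $Q$. \done{torus}

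We close by showing that the surfaces found above are exceptional in the sense of category. This is a case of Fort's theorem on semicontinuous set-valued maps \cite{Fo}.

\begin{prop}
\label{generic}
For a residual set of $X\in T(S)$, both parts of Question \ref{question} have a positive answer, for every $\gamma$.
\end{prop}

{\bf Proof.} Let $V$ range over a countable base for $P(S)$, and let $Q'$ be either $Q$ or one of the $Q_\gamma$. Each set $\pi(V\cap Q')$ is open, so its frontier is nowhere dense. Suppose $X$ lies in none of these countably many frontiers, and let $Z\in\overline{Q'}\cap P(X)$.

For each basic neighborhood $V$ of $Z$, the surface $X$ lies in the closure of $\pi(V\cap Q')$, and hence in $\pi(V\cap Q')$ itself. So $Z$ is a limit of points of $Q'\cap P(X)$. This proves (1). It also proves (2): by the density theorem \cite{BCM} and the openness of the holonomy map, every structure with discrete, faithful holonomy lies in $\overline Q$. \done{generic}

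\begin{thebibliography}{BBCM}
\small
\bibitem[Ab]{Ab} W. Abikoff, Degenerating families of Riemann surfaces, {\em Ann. of Math.} 105 (1977).
\bibitem[AC]{AC} J. Anderson and R. Canary, Algebraic limits of Kleinian groups which rearrange the pages of a book, {\em Invent. Math.} 126 (1996).
\bibitem[Be]{Be} L. Bers, On boundaries of Teichm\"uller spaces and on Kleinian groups I, {\em Ann. of Math.} 91 (1970).
\bibitem[BO]{BO} F. Bonahon and J.-P. Otal, Vari\'et\'es hyperboliques \`a g\'eod\'esiques arbitrairement courtes, {\em Bull. London Math. Soc.} 20 (1988).
\bibitem[BBCM]{BBCM} J. Brock, K. Bromberg, R. Canary and Y. Minsky, Local topology in deformation spaces of hyperbolic 3-manifolds, {\em Geom. Topol.} 15 (2011).
\bibitem[BCM]{BCM} J. Brock, R. Canary and Y. Minsky, The classification of Kleinian surface groups II: the ending lamination conjecture, {\em Ann. of Math.} 176 (2012).
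\bibitem[Br1]{Br1} K. Bromberg, Hyperbolic cone-manifolds, short geodesics, and Schwarzian derivatives, {\em J. Amer. Math. Soc.} 17 (2004).
\bibitem[Br2]{Br2} K. Bromberg, Projective structures with degenerate holonomy and the Bers density conjecture, {\em Ann. of Math.} 166 (2007).
\bibitem[Br3]{Br3} K. Bromberg, The space of Kleinian punctured torus groups is not locally connected, {\em Duke Math. J.} 156 (2011).
\bibitem[Du]{Du} D. Dumas, Complex projective structures, in {\em Handbook of Teichm\"uller Theory II}, Eur. Math. Soc., 2009.
\bibitem[Fo]{Fo} M. K. Fort, Points of continuity of semi-continuous functions, {\em Publ. Math. Debrecen} 2 (1951).
\bibitem[Go]{Go} W. Goldman, Projective structures with Fuchsian holonomy, {\em J. Differential Geom.} 25 (1987).
\bibitem[He]{He} D. Hejhal, Monodromy groups and linearly polymorphic functions, {\em Acta Math.} 135 (1975).
\bibitem[HK]{HK} C. Hodgson and S. Kerckhoff, Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery, {\em J. Differential Geom.} 48 (1998).
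\bibitem[It]{It} K. Ito, Exotic projective structures and quasi-Fuchsian space, {\em Duke Math. J.} 105 (2000).
\bibitem[Jo]{Jo} T. J\o rgensen, On discrete groups of M\"obius transformations, {\em Amer. J. Math.} 98 (1976).
\bibitem[KS]{KS} L. Keen and C. Series, Pleating coordinates for the Maskit embedding of the Teichm\"uller space of punctured tori, {\em Topology} 32 (1993).
\bibitem[KT]{KT} S. Kerckhoff and W. Thurston, Non-continuity of the action of the modular group at Bers' boundary of Teichm\"uller space, {\em Invent. Math.} 100 (1990).
\bibitem[KSWY]{KSWY} Y. Komori, T. Sugawa, M. Wada and Y. Yamashita, Drawing Bers embeddings of the Teichm\"uller space of once-punctured tori, {\em Experiment. Math.} 15 (2006).
\bibitem[Lu]{Lu} F. Luo, Monodromy groups of projective structures on punctured surfaces, {\em Invent. Math.} 111 (1993).
\bibitem[Mag]{Mag} A. Magid, Deformation spaces of Kleinian surface groups are not locally connected, {\em Geom. Topol.} 16 (2012).
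\bibitem[Mat]{Mat} K. Matsuzaki, The interior of discrete projective structures in the Bers fiber, {\em Ann. Acad. Sci. Fenn. Math.} 32 (2007).
\bibitem[Mc]{Mc} C. McMullen, Complex earthquakes and Teichm\"uller theory, {\em J. Amer. Math. Soc.} 11 (1998).
\bibitem[Mi1]{Mi1} Y. Minsky, The classification of punctured-torus groups, {\em Ann. of Math.} 149 (1999).
\bibitem[Mi2]{Mi2} Y. Minsky, Bounded geometry for Kleinian groups, {\em Invent. Math.} 146 (2001).
\bibitem[Ot]{Ot} J.-P. Otal, Sur le nouage des g\'eod\'esiques dans les vari\'et\'es hyperboliques, {\em C. R. Acad. Sci. Paris} 320 (1995).
\bibitem[ST]{ST} H. Shiga and H. Tanigawa, Projective structures with discrete holonomy representations, {\em Trans. Amer. Math. Soc.} 351 (1999).
\end{thebibliography}

\end{document}
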